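\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\B}{\mathcal{B}}
\begin{document}

\title{\bf Can BEC be modelled exactly in polynomial time?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An event generator is constructed which gives independent, unit-weight
multipion events with Bose-Einstein correlations of all orders and with
exact conservation of energy, momentum and charge. Its mean running time
is proved to be polynomial, though of high degree, at any phase-space
density. The total isospin can be fixed as well.
\end{abstract}

\newpage

Bose-Einstein correlations (BEC) of identical pions are the main tool for
measuring the region in which hadrons are formed \cite{Weiner}, yet Monte
Carlo generators can only approximate them. The reason is that the
probability of an $N$-pion event from a chaotic source is a permanent.
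Known general algorithms need a time exponential in $N$ to compute it, and
even approximating it is NP-hard \cite{Meiburg}. One therefore shifts
momenta \cite{LS}, attaches weights in which the sum over permutations is
truncated \cite{BK,FW}, or runs a Metropolis chain with small permanents
\cite{Zajc}. In the generator of Utyuzh, Wilk and W\l odarczyk
\cite{UWW,UWW2} pions are put into independent cells with geometrical
occupancy and their momenta are smeared. Different cells do not interfere,
and the conservation laws are restored by a final correction. Complete
symmetrization is known to be cheap if energy and momentum are left free,
since one can then draw a Gaussian random field and let it emit particles
independently \cite{Macchi,GKW,RLR,JAQK}. With conservation laws this is
no longer correct: they change the distribution of the field itself. Here
we show how to draw the changed field and how to obtain from it exact
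events in polynomial time (cf.\ Table~I). We know of no earlier generator
with both properties.

\begin{center}
{\small Table I: Ways of generating BEC}\\[2mm]
{\small
\begin{tabular}{|l|c|c|c|}\hline
 & {\bf Symmetrization} & {\bf Four-momentum} & {\bf Cost}\\ \hline\hline
cells & inside cells & corrected at the end & low\\ \hline
full permanents & complete & can be imposed & exponential\\ \hline
random field & complete & not conserved & polynomial\\ \hline
this work & complete & exact & polynomial\\ \hline
\end{tabular}}
\end{center}

Consider $N\ge2$ pions of mass $m$, with total charge $Q$ ($|Q|\le N$) and
total energy $W>Nm$ in their rest frame. Let $E(p)=\sqrt{m^2+p^2}$,
$K(p)=E(p)-m$ and $U=W-Nm$. No momentum can exceed
$p_*=\sqrt{U(U+2m)}\le W$. A pion has a label $x=(p,c)$, with
$p\in\mathbb{R}^3$ and charge $c=0,\pm1$, and an event is
$\omega=(x_1,\dots,x_N)$. The source is described by a positive
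semidefinite density matrix $\rho(x,x')=\delta_{cc'}\rho(p,p')$, in which
the factors $1/2E$ are absorbed. The distribution to be generated is
\begin{equation}\label{target}
\begin{gathered}
dP(\omega)=\frac1Z\,S(\omega)\,\delta_{\sum c_i,Q}\,d\Phi,\qquad
S(\omega)=\sum_{\sigma}\prod_{i=1}^N\rho(x_i,x_{\sigma(i)}),\\
d\Phi=\delta^3\Big(\sum_i p_i\Big)\,\delta\Big(U-\sum_iK(p_i)\Big)
\prod_i d^3p_i ,
\end{gathered}
\end{equation}
where $\sigma$ runs over all $N!$ permutations. We assume only that, for
some length $R$ and some fixed $0<\alpha\le2$, one has $\rho(p,p)>0$ and
\begin{equation}\label{reg}
\rho(p,p)+\rho(p',p')-2\,{\rm Re}\,\rho(p,p')\le(R|p-p'|)^\alpha\rho(p,p)
\end{equation}
whenever $|p|,|p'|\le2W$ and $R|p-p'|\le1$. Thus $R$ bounds the size of
the source and the slope of its spectrum\footnote{For a thermal Gaussian
($\alpha=2$) or L\'evy source,
$\rho=\exp[-(E+E')/2T-(r_0|p-p'|)^\alpha/2]$, one can take
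$R=\max(1/T,4^{1/\alpha}r_0)$. Indeed, with $\eta=\exp[(E-E')/2T]$ the
left side of (\ref{reg}) is at most
$[(1-\eta)^2+\eta(r_0|p-p'|)^\alpha]\rho(p,p)$, where $\eta\le1.65$ and
$|1-\eta|\le0.65|p-p'|/T$.}. The source may be anisotropic and expanding,
it may have infinitely many modes, and it may be dense enough to condense
\cite{Pratt}.

Let $z(x)$ be the complex Gaussian field with
$\E\,z(x)z^*(x')=\rho(x,x')$. On any finite set of labels we can write
$z(x)=v(x)^\dagger\zeta$, where the vectors $v(x)$ have Gram matrix $\rho$
and $\zeta$ has independent standard complex Gaussian components. By
Wick's theorem $S(\omega)=\E\prod_i|z(x_i)|^2$. For any polynomial $\Psi$
in the components of $\zeta$ (without their conjugates),
\begin{equation}\label{marcus}
\E\,|z(x)\Psi|^2\ge\rho(x,x)\,\E\,|\Psi|^2 .
\end{equation}
To see this, choose a basis in which $z(x)\propto\zeta_1$. Different
monomials are orthogonal and
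$\E|\zeta_1|^{2k+2}=(k+1)\E|\zeta_1|^{2k}$, which gives (\ref{marcus}).
(For permanents this is the inequality of Marcus \cite{Marcus}.) We shall
add to the intensity of the field a small floor which fills its zeros:
\begin{equation}\label{floor}
y(x)=|z(x)|^2+\frac{\rho(x,x)}{N},\qquad G(\omega)=\E\prod_iy(x_i).
\end{equation}
Expanding the product and applying (\ref{marcus}) to each term, we get
\begin{equation}\label{GS}
G(\omega)\le(1+1/N)^NS(\omega)\le\eu\,S(\omega).
\end{equation}

The generator uses an auxiliary grid, which leaves no trace in its output.
Put
\[
L=\Big\lceil\max\big\{400N^2,\;45N(3N^3)^{1/\alpha}Rp_*\big\}\Big\rceil,
\qquad h=\frac{p_*}{L},\qquad u=\frac UL .
\]
Grid labels are $b=(hn,c)$ with $n\in\mathbb{Z}^3$, $|n|\le3L/2$. Each has
an integer tag $\ell(b)=(n,k,c)$, where $k=\lfloor K(hn)/u\rfloor$. We say
that a grid event $\tilde\omega=(b_1,\dots,b_N)$ is in the {\it window} if
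\begin{equation}\label{window}
\Big|\sum_in_i\Big|_\infty\le2N,\qquad\Big|\sum_ik_i-L\Big|\le15N,\qquad
\sum_ic_i=Q .
\end{equation}
One round consists of three steps. Rounds are repeated, independently,
until an event is accepted.

\begin{itemize}
\item[$(a)$] Draw the field on the grid together with a grid event in the
window. Their joint weight is the Gaussian measure times
$\prod_iy(b_i)$. The method is given below.

\item[$(b)$] Draw each $q_i$ uniformly from the cube of side $h$ centred
at $hn_i$. Write $q_i=a+\eu^sp_i$, where $a=\sum_iq_i/N$ and $s$ is fixed
by $\sum_iK(p_i)=U$. The $x_i=(p_i,c_i)$ form an event $\omega$ which
obeys all the conservation laws. Reject it unless $(a,s)$ lies in the box
$\B_0=\{|a|_\infty\le h,\ |s|\le N/L\}$. If it does, continue with
probability
\begin{equation}\label{jac}
\frac UD\,\eu^{-3(N-1)(s+N/L)},\qquad D=\sum_i\frac{p_i^2}{E(p_i)} .
\end{equation}

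\item[$(c)$] Find vectors $v_i,w_i\in\mathbb{C}^{2N}$ whose Gram matrix is
that of the $2N$ labels $x_i,b_i$. Draw a standard Gaussian vector
$\hat\zeta\in\mathbb{C}^{2N}$ conditioned on
$w_i^\dagger\hat\zeta=z(b_i)$ for all $i$, and put
$\xi=\hat\zeta/|\hat\zeta|$. Accept $\omega$ with probability
$f(\xi)/[\eu\tilde f(\xi)]$, where
\begin{equation}\label{ff}
f(\xi)=\E_r\prod_ir|v_i^\dagger\xi|^2,\qquad
\tilde f(\xi)=\E_r\prod_i\Big(r|w_i^\dagger\xi|^2+\frac{|w_i|^2}{N}\Big).
\end{equation}
Here $r$ has the gamma distribution of index $2N$, so that
$\E_rr^j=2N(2N+1)\cdots(2N+j-1)$ and both averages are elementary.
\end{itemize}

\noindent{\bf Theorem 1.} {\it For every source obeying (\ref{reg}) and
all $N$, $W$, $Q$ as above: $(i)$ the accepted events are independent and
have exactly the distribution (\ref{target}); $(ii)$ a round is accepted
with probability greater than $10^{-5}$; $(iii)$ a round takes on average
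$O(N^6L^{16})$ operations\footnote{As usual, round-off is ignored. An
operation is a step of real arithmetic (including comparison and integer
part), an elementary function, an evaluation of $\rho$, or a uniform
random number. We also count as one operation the solution of the monotone
equation for $s$, which occurs once per round.}. The mean time per event
is therefore polynomial in $N$ and $RW$.}
\medskip

We prove this by going through the three steps. For step $(a)$ we combine
two known ideas: imposing integer constraints by extracting coefficients
of a generating function, as is done for determinantal processes in
\cite{Celis}, and sampling a power of a quadratic form one coordinate at a
time, as in \cite{Ge}. There are $M=O(L^3)$ grid labels, so
$z(b)=v(b)^\dagger\zeta$ with $\zeta\in\mathbb{C}^M$. With five variables
$t=(t_1,\dots,t_5)$ define
\[
Y(t)=\sum_bt^{\ell(b)}y(b)=\zeta^\dagger A(t)\zeta+\beta(t),
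\]
where $A=\sum_bt^{\ell(b)}v(b)v(b)^\dagger$ and
$\beta=\sum_bt^{\ell(b)}\rho(b,b)/N$. Let $[\,\cdot\,]$ denote the sum of
the coefficients whose exponents satisfy (\ref{window}). The field must be
drawn from the Gaussian measure multiplied by $F(\zeta)=[Y^N]$. Hence,
once $\zeta_1,\dots,\zeta_{j-1}$ are chosen, $\zeta_j$ has density
proportional to $\eu^{-|\zeta_j|^2}F_j$, where $F_j$ is the average of $F$
over $\zeta''=(\zeta_{j+1},\dots,\zeta_M)$. Split $A$ into blocks
corresponding to $\zeta'=(\zeta_1,\dots,\zeta_j)$ and $\zeta''$. For small
$\tau$ the Gaussian integral gives
\begin{equation}\label{gauss}
\E_{\zeta''}\,\eu^{\tau Y}=
\frac{\exp\big\{\tau\beta+\zeta'^\dagger\big(\tau A_{11}
+\tau^2A_{12}(1-\tau A_{22})^{-1}A_{21}\big)\zeta'\big\}}
{\det(1-\tau A_{22})} .
\end{equation}
Its coefficient of $\tau^N$ is $\E_{\zeta''}Y^N/N!$. Using
$-\ln\det(1-\tau A_{22})=\sum_k\tau^k{\rm tr}A_{22}^k/k$, we obtain this
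coefficient at a given $t$, as a polynomial in $\zeta_j$ and $\zeta_j^*$,
in $O(NM^3+N^4)=O(NL^9)$ operations. Since $0\le k\le3L$, the exponents of
$t$ in $Y^N$ lie in a box of $O(N^5L^4)$ points. The sum $[\,\cdot\,]$ is
therefore given exactly by a discrete Fourier sum over that many values of
$t$. This yields
\[
F_j=\sum_{k,l=0}^NH_{kl}\,\zeta_j^{*k}\zeta_j^{\,l}.
\]
Now $F$ is a sum of squared moduli of polynomials in $\zeta$. So the
matrix $H$ is positive semidefinite, and
$F_j\le(N+1)\sum_kH_{kk}|\zeta_j|^{2k}$. We choose $k$ with weight
$k!H_{kk}$, draw $|\zeta_j|^2$ from the gamma distribution of index $k+1$,
give $\zeta_j$ a uniform phase, and keep it with probability equal to the
ratio of the two sides of this bound. Each attempt succeeds with
probability $1/(N+1)$ and gives the required density. All $M$ coordinates
together cost $O(N^6L^{16})$. Once the field is known, we draw
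$b_1,b_2,\dots$ in turn, giving $b_i=b$ the weight
\[
y(b)\,\big[t^{\ell(b_1)+\dots+\ell(b_{i-1})+\ell(b)}\,Y^{N-i}\big].
\]
This only requires convolutions and costs less, as do steps $(b)$ and
$(c)$. Part $(iii)$ follows. The grid event obtained has probability
$G(\tilde\omega)/\Omega$, where $\Omega=F_0$ is the sum of $G$ over the
window.

Step $(b)$ is a rescaling of the kind used for flat phase space in
\cite{KSE}. To find its Jacobian, insert
\[
1=\int d^3a\,N^3\delta^3\Big(\sum_iq_i-Na\Big)
\int ds\,D\,\delta\Big(U-\sum_iK\big(\eu^{-s}(q_i-a)\big)\Big)
\]
and change variables from $q_i$ to $p_i$. The result is
\begin{equation}\label{measure}
\prod_id^3q_i=N^3\,\eu^{3(N-1)s}\,D\;d^3a\,ds\,d\Phi .
\end{equation}
Because $K\le p^2/E\le2K$, we have $U\le D\le2U$, so (\ref{jac}) is a
probability. For the same reason $\kappa(s)=\sum_iK(\eu^sp_i)$ obeys
$1\le d\ln\kappa/ds\le2$, with $\kappa(0)=U$. All momenta used below lie
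in the ball of radius $2p_*$, where $|\nabla K|\le2p_*/(U+m)\le4u/h$. In
particular $|K(q_i)-uk_i|\le5u$.

We need two geometrical facts. First, {\it every allowed event $\omega$,
combined with any $(a,s)\in\B_0$, comes from a grid event in the window.}
Indeed, the $q_i$ then lie in cubes of the grid, and
$|\sum n_i|_\infty\le3N/2$. Moreover
$|\kappa(s)-U|\le U(\eu^{2N/L}-1)\le3Nu$. The shift by $a$ changes the
total energy by at most $7Nu$ and the rounding by at most $5Nu$, so that
$|\sum k_i-L|\le15N$.

Second, {\it every point produced from the window has $(a,s)$ in the box
$\B_1=\{|a|_\infty\le5h/2,\ |s|\le40N/L\}$, and $|p_i-hn_i|\le45Nh$.} The
bound on $a$ follows directly from (\ref{window}). The shift then changes
the energy by at most $18Nu$, so
\[
\Big|\sum_iK(q_i-a)-U\Big|\le(15+5+18)Nu=\frac{38N}{L}\,U .
\]
Since $38N/L<1/20$, the equation for $s$ has a unique solution, and
$|s|\le|\ln(\kappa(s)/U)|\le40N/L$. Finally,
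\[
|p_i-hn_i|\le|\eu^s-1|\,p_*+|a|+h\le(42N+6)h\le45Nh .
\]
By (\ref{reg}) and the choice of $L$, the vectors of step $(c)$ therefore
satisfy
\begin{equation}\label{close}
|v_i-w_i|^2\le\frac{\min(|v_i|^2,|w_i|^2)}{3N^3}.
\end{equation}

Step $(c)$ replaces the weight $G(\tilde\omega)$ by $S(\omega)$ without
computing either of them. Keeping only $2N$ components of the field and
removing its length is what makes the ratio $f/\tilde f$ bounded. For a
unit vector $\xi$, the inequality $(X+X')^2\le(1+1/N)(X^2+NX'^2)$ and
(\ref{close}) give
\[
|v_i^\dagger\xi|^2\le\Big(1+\frac1N\Big)
\Big(|w_i^\dagger\xi|^2+\frac{|w_i|^2}{3N^2}\Big).
\]
On the other hand $\E_rr^j\ge(3N)^{j-N}\,\E_rr^N$ for $j\le N$. Expanding
the product in $\tilde f$ we thus find
\begin{equation}\label{env}
\tilde f(\xi)\ge\E_rr^N\prod_i
\Big(|w_i^\dagger\xi|^2+\frac{|w_i|^2}{3N^2}\Big)\ge\frac{f(\xi)}{\eu},
\end{equation}
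so the acceptance probability never exceeds one. A standard Gaussian
vector in $\mathbb{C}^{2N}$ has the form $\sqrt r\,\xi$, with $\xi$
uniform on the sphere and independent of $r$. The averages of $f$ and
$\tilde f$ over the sphere are therefore $S(\omega)$ and
$G(\tilde\omega)$. The weight $\prod_iy(b_i)$ depends on the field only
through the numbers $z(b_i)$, and step $(b)$ does not use the field.
Hence, given $\tilde\omega$ and the $q_i$, the vector $\hat\zeta$ has the
Gaussian distribution multiplied by this same weight, and $\xi$ has
density $\tilde f/G(\tilde\omega)$ on the sphere. It follows that
\begin{equation}\label{pass}
{\rm Prob}\,\{\mbox{step $(c)$ accepts}\}=
\frac{S(\omega)}{\eu\,G(\tilde\omega)} .
\end{equation}
Condition (\ref{close}) is symmetric in $v$ and $w$. Averaging (\ref{env})
with their roles exchanged gives $S(\tilde\omega)\le\eu\,G(\omega)$, and
using (\ref{GS}) twice we obtain, throughout the window,
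\begin{equation}\label{rev}
G(\tilde\omega)\le\eu^3S(\omega).
\end{equation}

It remains to put the pieces together. The $q_i$ are proposed with density
$G(\tilde\omega)/(\Omega h^{3N})$. Multiply this by (\ref{measure}),
(\ref{jac}) and (\ref{pass}). The factors $G$, $D$ and $\eu^{3(N-1)s}$
cancel. By the first geometrical fact, $(a,s)$ runs over the whole of
$\B_0$ for every allowed $\omega$. A round therefore yields $\omega$ with
probability
\begin{equation}\label{out}
C\,S(\omega)\,\delta_{\sum c_i,Q}\,d\Phi,\qquad
C=\frac{N^3U|\B_0|\,\eu^{-1-3N(N-1)/L}}{\Omega h^{3N}} .
\end{equation}
Since $C$ does not depend on $\omega$, this proves $(i)$. For $(ii)$, note
that $|\B_1|=625|\B_0|$ and that $3(N-1)|s|\le0.3$ in $\B_1$. The second
geometrical fact, together with (\ref{measure}) and (\ref{rev}), gives
\[
\Omega h^{3N}\le\eu^{3.3}\cdot2UN^3\cdot625\,|\B_0|\,Z .
\]
The probability of acceptance is thus
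$CZ\ge\eu^{-4.31}/1250>10^{-5}$, and Theorem~1 is proved.

The multiplicity can also be left free, as it is in \cite{UWW}. Suppose
that $N$-pion events should have weight $\pi_NS\,d\Phi$, with given
$\pi_N\ge0$ (for example $\pi_N=1/N!$) and $\max(2,|Q|)\le N<W/m$. The
constant $C=C_N$ in (\ref{out}) is computable, because $\Omega$ follows
from (\ref{gauss}) with $j=0$. Begin each round by drawing $N$ with weight
$\pi_N/C_N$. By (\ref{out}) the accepted events have exactly the required
distribution, and the acceptance is still above $10^{-5}$. The cost is
polynomial in $W/m$ and $RW$.

The same field allows us to fix the total isospin $I$. This was done for
partition functions and multiplicity distributions in \cite{CP}; here we
obtain complete events. Regard $z(p,c)$ as the components of an isovector
$z(p)$, and put $|z\rangle=\bigotimes_iz(p_i)$ and
$|c\rangle=\bigotimes_i|c_i\rangle$. If $\Pi_I$ projects on isospin $I$,
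the weight $S$ in (\ref{target}) has to be replaced by
\[
S_I(\omega)=\E\,\big|\langle c|\Pi_I|z\rangle\big|^2,
\]
and $Z$ by the corresponding $Z_I$. For an isospin rotation $g$ let
\[
\varphi(g)=\langle c|g^{\otimes N}|z\rangle,\qquad
\varphi_I(g)=\langle c|\Pi_I\,g^{\otimes N}|z\rangle .
\]
The $\varphi_I$ are orthogonal with respect to the normalized invariant
measure on $SO(3)$, so $\|\varphi\|^2=\sum_I\|\varphi_I\|^2$. The function
$\varphi$ is a product of $N$ known factors and a trigonometric polynomial
of degree at most $N$ in each Euler angle. All these norms are therefore
computable in polynomial time. We add a fourth step:
\begin{itemize}
\item[$(d)$] After acceptance put $z(x_i)=\sqrt{r'}\,v_i^\dagger\xi$, with
$r'$ drawn from the gamma distribution of index $3N$. Draw the other
components of the $z(p_i)$ from their conditional Gaussian distribution.
Give the event the label $I$ with probability
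$\|\varphi_I\|^2/\|\varphi\|^2$.
\end{itemize}

\noindent{\bf Theorem 2.} {\it Let $|Q|\le I\le N$ and $Z_I>0$. The events
labelled $I$ have exactly the distribution
$S_I\,\delta_{\sum c_i,Q}\,d\Phi/Z_I$. With $J=\max(I,3)$, their fraction
obeys
\begin{equation}\label{frac}
\frac{8\,\gamma_I}{(J+1)^2N^J(N+2)^3}\le\frac{Z_I}{Z}\le\gamma_I .
\end{equation}
Here $\gamma_I=1$ if $N-I$ is even. If $N-I$ is odd, $\gamma_I$ is the
share of $Z$ carried by isospin wave functions whose Young diagram has at
least two rows (for $I\ge1$) or three rows (for $I=0$).}
\medskip

For fixed $I$ and even $N-I$ the cost thus stays polynomial for every
source obeying (\ref{reg}). For odd $N-I$ it contains the factor
$1/\gamma_I$, which we do not bound. Some such condition is natural, since
a single-mode source cannot produce these states at all.

To prove the first statement, note that the accepted $\xi$ has density
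$f/S(\omega)$. The field of step $(d)$ therefore has the Gaussian
distribution multiplied by $|\varphi(1)|^2/S(\omega)$, and the pair
$(\omega,I)$ has weight
\[
\E\,\big\{|\varphi(1)|^2\,\|\varphi_I\|^2/\|\varphi\|^2\big\}.
\]
The Gaussian measure and both norms are unchanged under $z\to gz$.
Averaging over $g$ replaces $|\varphi(1)|^2$ by $\|\varphi\|^2$. The weight
is then $\E\|\varphi_I\|^2=\E|\varphi_I(1)|^2=S_I(\omega)$, as required.

We prove (\ref{frac}) at fixed momenta, using the classification of
multipion states by Young diagrams \cite{Pais}. The operator
$\Gamma=\E|z\rangle\langle z|$ commutes with $U(3)$. For a diagram
$\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $N$ boxes, let $d_\lambda$
be the trace of $\Gamma$ over the highest-weight vectors of weight
$\lambda$. By Wick's theorem and Schur--Weyl duality it is the immanant
\[
d_\lambda=\sum_\sigma\chi_\lambda(\sigma)\prod_i\rho(p_i,p_{\sigma(i)}),
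\]
where $\chi_\lambda$ is the character of the permutation group. Summing
over charges with $\sum c_i=Q$, we have
\begin{equation}\label{young}
\sum_cS=\sum_\lambda n_\lambda d_\lambda,\qquad
\sum_cS_I=\sum_\lambda m_\lambda d_\lambda .
\end{equation}
Here $n_\lambda$ is the number of states of charge $Q$ in the
representation $\lambda$ of $U(3)$, and $m_\lambda\le n_\lambda$ is the
multiplicity of isospin $I$ in it. With $l_1=\lambda_1-\lambda_2$ and
$l_2=\lambda_2-\lambda_3$, this representation has dimension
$(l_1+1)(l_2+1)(l_1+l_2+2)/2$, so $n_\lambda\le(N+2)^3/8$.

Elliott's rule \cite{Elliott} lists the isospins which occur. Let
$l_-\le l_+$ be $l_1,l_2$ in increasing order. Each
$k=l_-,l_--2,\dots\ge0$ contributes $I=k,k+1,\dots,k+l_+$ if $k>0$, and
$I=l_+,l_+-2,\dots\ge0$ if $k=0$. In particular $I=0$ occurs if and only
if $l_1,l_2$ are both even, and $I\ge1$ occurs whenever
$\lambda_1-\lambda_3-I$ is even and nonnegative. Call {\it admissible} the
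diagrams counted in $\gamma_I$ (all diagrams if $N-I$ is even). By the
rule the others have $m_\lambda=0$, which gives the upper bound in
(\ref{frac}).

For the lower bound we use a crude inequality of the type studied by Pate
\cite{Pate}. Let $\mu$ be $\lambda$ with one box removed from row 2 or 3,
and let $\lambda'$ be $\mu$ with one box added to row 1. Write
$d_\mu^{(i)}$ for the immanant with pion $i$ left out. Then
\begin{equation}\label{move}
d_\lambda\le\sum_i\rho(p_i,p_i)\,d_\mu^{(i)}\le N\,d_{\lambda'} .
\end{equation}
Indeed, the middle expression is the immanant of the character induced
from $\chi_\mu$. By the branching rule it is the sum of the immanants of
all diagrams obtained by adding a box to $\mu$. These include $\lambda$,
and all of them are nonnegative \cite{Schur}. This is the first
inequality. For the second, take an orthonormal basis of highest-weight
vectors of weight $\mu$ for the other pions, and put pion $i$ in the
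highest-weight state of $\mathbb{C}^3$. We obtain orthonormal
highest-weight vectors of weight $\lambda'$. Applying (\ref{marcus}) to
each of them gives $\rho(p_i,p_i)d_\mu^{(i)}\le d_{\lambda'}$.

Starting from an admissible diagram, at most three such moves, made first
from row 3 and then from row 2, produce the following parities:
\begin{center}
\begin{tabular}{ll}
$N-I$ even: & $\lambda_2$ and $\lambda_3$ even;\\
$N-I$ odd, $I\ge1$: & $\lambda_2$ odd, $\lambda_3$ even;\\
$N$ odd, $I=0$: & $\lambda_2$ and $\lambda_3$ odd.
\end{tabular}
\end{center}
For $I=0$ the resulting diagram already has $m_\lambda\ge1$. For $I\ge1$
it has $\lambda_1-\lambda_3-I$ even. While this number is negative we move
two boxes at a time, from row 3 or, if that is empty, from row 2. This
stops at the latest at $(N,0,0)$ or $(N-1,1,0)$. Every move raises
$\lambda_1-\lambda_3$, so at most $J$ moves are made in all. The final
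diagram has $m_\lambda\ge1$, and it can be reached from at most $(J+1)^2$
initial ones. By (\ref{move}),
\[
\sum_{\lambda\ \rm admissible}n_\lambda d_\lambda\le
\frac{(N+2)^3}{8}\,(J+1)^2N^J\sum_\lambda m_\lambda d_\lambda .
\]
Integrating with $d\Phi$ and using (\ref{young}) completes the proof of
Theorem~2.

Two remarks are in order at the end. The first concerns the scope of these
results. They show that complete symmetrization together with exact
conservation laws does not require exponential time. There is no conflict
with \cite{Meiburg}, because the weight of an individual event is never
computed. The degree of our polynomial is, however, far too high for
direct use in data analysis. We have not tried to optimize it, and no
implementation is reported here\footnote{The source in (\ref{target}) is
fully chaotic and all pions have the same mass. Resonance decays and
final-state interactions are not included.}.

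The second concerns the cells of \cite{UWW}. Suppose that
$\rho(p,p')=\sum_k\nu_k\psi_k(p)\psi_k^*(p')$ with finitely many
orthonormal modes, so that
$z(p,c)=\sum_k\sqrt{\nu_k}\,\psi_k(p)\zeta_{kc}$. Without a grid or a
window the field has weight
$(\sum_{k,c}\nu_k|\zeta_{kc}|^2+3\,{\rm tr}\rho/N)^N$, where
${\rm tr}\rho=\sum_k\nu_k$. By the multinomial theorem it can be drawn as
follows. Choose integers $n_{kc}$ and $n_0$, with sum $N$, according to
the weight
\[
\frac{(3\,{\rm tr}\rho/N)^{n_0}}{n_0!}\prod_{k,c}\nu_k^{\,n_{kc}} .
\]
Then draw $|\zeta_{kc}|^2$ from the gamma distribution of index
$n_{kc}+1$, with uniform phases. One can now draw the labels
$b_i=(q_i,c_i)$ independently with density proportional to $y$, reject a
wrong total charge, and proceed to steps $(b)$ and $(c)$ with these $q_i$.
The proof of exactness is unchanged and each round is cheap, although we
then have no general bound on the number of rounds. Cells with geometrical
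occupancy thus reappear in an exact generator. They are the eigenmodes of
$\rho$, and the smearing of momenta, which was a free input in
\cite{UWW}, is supplied by the interference of all the modes in
$|z(p,c)|^2$.

\end{document}
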